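\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\begin{document}

\title{\bf Algebraic Lax pairs in 3+1 dimensions:\\ sharp bounds on the spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every nondegenerate Hamilton--Jacobi Lax pair of a determined (3+1)-dimensional dispersionless system is a contact Lax pair with algebraic Lax functions. A determined $N$-component system that is the compatibility condition of such a pair, with spectral curve of degree $d$ and genus $\gamma$, exists if and only if $d\geqslant\gamma+3$ and $d+3\gamma+1\leqslant N\leqslant 3d+\gamma-1$. Nothing is assumed about the singularities of the curve or the factors of the characteristic determinant. In particular, genus $\gamma$ needs $4\gamma+4$ components. The seven-component algebraic example of [A.~Sergyeyev, Appl.\ Math.\ Lett.\ 92 (2019), 196--200], conjectured there to have no rational Lax pair, acquires one after a linear change of independent variables. We give an explicit system with the least possible number of components, eight, for which no such change exists.
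\end{abstract}

\section*{Introduction}

Most known integrable systems in four independent variables are dispersionless, see e.g.\ \cite{mw,rev}. Many of them arise from the contact Lax pairs introduced by Sergyeyev \cite{scg}, usually with Lax functions rational in the spectral parameter \cite{pc,scg,snd}. In \cite{alg} he found a seven-component system whose Lax functions contain a square root, and conjectured that it has no rational Lax pair. The review \cite{rev} gives this system as its example beyond the rational case and poses two problems: can the Lax functions be transcendental, and can a system of Cauchy--Kowalevski type with a contact Lax pair have only two or three components?

In 2+1 dimensions, transcendental Lax pairs and spectral curves of any genus are familiar \cite{kr,os}. Kry\'nski \cite{kry} has found transcendental nonisospectral Lax pairs in four variables, but his systems are heavily overdetermined and reduce to three variables.

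Below we establish how far one can go beyond rational Lax pairs for determined systems. Section~\ref{s2} shows that nondegenerate pairs of Hamilton--Jacobi type are always contact and algebraic. Section~\ref{s3} contains the main result, the complete list of possible values of the number of components, the degree and the genus. Section~\ref{s4} settles the conjecture of \cite{alg} and gives a minimal system that does have the conjectured property.

We use several earlier ideas. That Lax pairs are characteristic is the principle of Calderbank and Kruglikov \cite{ck}. For rational normal curves, the characteristic variety was identified with the tangent surface of the curve in \cite{fk,km}. Branch points as coordinates, and the matching of poles by the Riemann--Roch theorem, come from the theory of the Whitham hierarchy \cite{kr}.

\section{Preliminaries}\label{s1}

All functions are holomorphic and all considerations are local; real-analytic data are covered by complexification. We shrink the domain of $\bu=(u_1,\dots,u_N)^{\mathrm T}$ whenever convenient, so our statements concern generic $\bu$. Consider a system
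\begin{equation}\label{sys}
A_0(\bu)\bu_t+A_1(\bu)\bu_x+A_2(\bu)\bu_y+A_3(\bu)\bu_z=0
\end{equation}
with $N\times N$ matrices $A_i$. Let $V$ be the space of covectors $\xi=\xi_x\rd x+\xi_y\rd y+\xi_z\rd z+\xi_t\rd t$, and put
\[
A(\xi)=\xi_tA_0+\xi_xA_1+\xi_yA_2+\xi_zA_3,\qquad \Delta(\xi)=\det A(\xi).
\]
The system is {\em determined} if $\Delta\not\equiv0$, that is, if a linear change of independent variables makes it evolutionary. For $\bv\in\mathbb C^N$ we write $\p_{\bv}$ for the derivative with respect to $\bu$ along $\bv$, with the spectral parameters fixed.

A {\em Hamilton--Jacobi pair}
\begin{equation}\label{hj}
\psi_y=F(\psi_x,\psi_z,\bu),\qquad \psi_t=G(\psi_x,\psi_z,\bu)
\end{equation}
requires $\rd\psi$ to lie on a surface $\Sigma_{\bu}\subset V$. If $\Theta(p,s,\bu)$ parametrizes this surface, the compatibility condition is
\begin{equation}\label{cc}
\Theta_p\wedge\Theta_s\wedge\rd\Theta=0,
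\end{equation}
where $\rd$ acts through $\bu(x,y,z,t)$ at fixed $p,s$. Indeed, for $\Theta=p\,\rd x+F\rd y+s\,\rd z+G\rd t$ this is the usual condition
\[
(\p_t-G_p\p_x-G_s\p_z)F=(\p_y-F_p\p_x-F_s\p_z)G,
\]
and a reparametrization changes $\rd\Theta$ only by terms divisible by $\Theta_p$ or $\Theta_s$. Condition (\ref{cc}) does not depend on the choice of independent variables.

We say that (\ref{sys}) {\em admits} the pair if all values of $\bu$ and its first derivatives that satisfy (\ref{sys}) also satisfy (\ref{cc}) for all $p,s$. Following \cite{scg}, the pair is {\em admissible} if (\ref{cc}) is equivalent to a determined system (\ref{sys}).

The {\em contact} pairs of \cite{scg} are
\begin{equation}\label{nlp}
\psi_y=\psi_zf(\psi_x/\psi_z,\bu),\qquad\psi_t=\psi_zg(\psi_x/\psi_z,\bu).
\end{equation}
Here $\Theta=s\theta$ with $\theta=\rd z+p\,\rd x+f(p,\bu)\rd y+g(p,\bu)\rd t$, and (\ref{cc}) reads
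\begin{equation}\label{zcr}
f_t-g_y+f_pg_x-g_pf_x+(f-pf_p)g_z-(g-pg_p)f_z=0.
\end{equation}
By \cite[Theorem~1]{scg}, this is also the compatibility condition of the linear nonisospectral Lax pair
\begin{equation}\label{clp}
\chi_y=X_f(\chi),\quad\chi_t=X_g(\chi),\qquad X_h=h_p\p_x+(ph_z-h_x)\p_p+(h-ph_p)\p_z.
\end{equation}

Call (\ref{hj}) {\em nondegenerate} if $\Sigma_{\bu}$ varies with $\bu$, lies in no affine hyperplane, and is not a cylinder. For a contact pair this means that $f$ or $g$ depends on $\bu$ and that $1,p,f,g$ are linearly independent functions of $p$.

The excluded pairs are not truly four-dimensional. If $\Sigma_{\bu}$ lies in a hyperplane, the pair implies a linear first-order equation for $\psi$. In the contact case, rectifying the vector field of that equation gives $g=0$, and (\ref{zcr}) merely says that $f_t=0$. If $\Sigma_{\bu}$ is a cylinder with direction $c(\bu)$ and lies in no hyperplane, then (\ref{cc}) gives $c\wedge\rd c=0$. In coordinates where $c$ is proportional to $\rd z$, the pair does not contain $\psi_z$.

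\begin{lem}\label{lem}
Let $\zeta_1,\zeta_2,\mu$ be covectors depending on $\bu$, with $\zeta_1\wedge\zeta_2\neq0$, and let (\ref{sys}) imply $\zeta_1\wedge\zeta_2\wedge\rd\mu=0$. Then at each $\bu$ either $\p_{\bv}\mu\in\langle\zeta_1,\zeta_2\rangle$ for all $\bv$, or $\Delta$ vanishes on the plane $\langle\zeta_1,\zeta_2\rangle$.
\end{lem}

\begin{proof}
Identify 4-forms with numbers. Then $\zeta_1\wedge\zeta_2\wedge\rd\mu$ is a linear form in the first derivatives of $\bu$, so it equals a row vector $w$ times the left-hand side of (\ref{sys}). Substituting $\rd\bu=\bv\,\xi$ we get
\[
\zeta_1\wedge\zeta_2\wedge\xi\wedge\p_{\bv}\mu=wA(\xi)\bv\quad\mbox{for all }\xi,\bv.
\]
If $w=0$, the first alternative holds. Otherwise $wA(\xi)=0$ for $\xi\in\langle\zeta_1,\zeta_2\rangle$ gives the second.
\end{proof}

\section{Lax pairs are contact and algebraic}\label{s2}

\begin{thm}\label{t1}
Let a determined system (\ref{sys}) admit a nondegenerate pair (\ref{hj}). After adding to $\psi$ a linear function of $x,y,z,t$ with constant coefficients, the pair takes the contact form (\ref{nlp}), and $f,g$ are algebraic functions of $p$.
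\end{thm}

\begin{proof}
Since $\Sigma_{\bu}$ varies with $\bu$, at a generic point some $\p_{\bv}\Theta$ is not tangent to it. By Lemma~\ref{lem} and continuity, $\Delta$ vanishes on all planes $\langle\Theta_p,\Theta_s\rangle$. These are lines on the surface $\Delta=0$ in $\mathbb P(V)$. The only irreducible surface containing a two-parameter family of lines is a plane, and $\Sigma_{\bu}$ lies in no hyperplane. Hence the tangent planes of $\Sigma_{\bu}$ depend on just one parameter.

Such a surface is a cylinder, a cone, or the tangent surface of a curve, see e.g.\ \cite{fp}. Cylinders are excluded, so near a generic point we can take
\[
\Theta=\eta(p,\bu)+s\,c(p,\bu),\qquad \eta'=\omega c,
\]
where the prime denotes $\p_p$ and $\omega$ is a scalar function, zero for a cone. The covectors $c,c',c'',c'''$ are generically independent, again because $\Sigma_{\bu}$ lies in no hyperplane. Splitting (\ref{cc}) in $s$ gives
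\[
c\wedge c'\wedge\rd\eta=0,\qquad c\wedge c'\wedge\rd c=0.
\]
Differentiating the first equation in $p$ and using the second, we obtain $c\wedge c''\wedge\rd\eta=0$. Thus (\ref{sys}) implies $c\wedge(c'+\lambda c'')\wedge\rd\eta=0$ for every constant $\lambda$.

When $(p,\lambda)$ runs over any open set, the planes $\langle c,c'+\lambda c''\rangle$ cover an open subset of $V$, on which $\Delta$ cannot vanish. By Lemma~\ref{lem} and continuity, $\p_{\bv}\eta$ lies in all these planes. Therefore $\p_{\bv}\eta=\nu c$ for a scalar $\nu$, and
\[
\p_{\bv}(\omega c)=\nu'c+\nu c'.
\]
If $\omega\not\equiv0$, then $\p_{\bv}c\in\langle c,c'\rangle$, so every $\p_{\bv}\Theta$ is tangent to $\Sigma_{\bu}$, contrary to nondegeneracy. Hence $\omega\equiv0$ and $\nu\equiv0$, so $\eta$ is constant. Subtracting from $\psi$ the linear function with differential $\eta$ gives (\ref{nlp}).

Now fix $\bu$ and let $H$ be the squarefree part of $\Delta$, so that $H(\theta+s\theta')=0$ identically. Differentiation in $s$ and $p$ and Euler's identity show that $\nabla H(\theta+s\theta')$ annihilates $\theta,\theta',\theta''$. Applying $\p_p-\p_s$ to $\nabla H(\theta+s\theta')\cdot\theta''=0$ at $s=0$ gives $\nabla H(\theta)\cdot\theta'''=0$. Hence $\nabla H(\theta)=0$. The curve $p\mapsto[\theta]$ thus lies in the singular locus of a reduced surface of degree at most $N$, so it is part of an algebraic curve of degree at most $N(N-1)$.
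\end{proof}

Nondegeneracy is needed here. The degenerate pair $f=ve^{wp}$, $g=u$ is transcendental and yields the determined system
\begin{equation}\label{deg}
u_y=0,\qquad v_t=uv_z-vu_z-vwu_x,\qquad w_t=uw_z+wu_z,
\end{equation}
which is linear in $w$, and then in $v$, once $u(x,z,t)$ has been chosen.

\section{Which spectral curves occur}\label{s3}

The {\em spectral curve} is the irreducible algebraic curve $\Gamma\subset\mathbb P(V)$ traced by $[\theta]$. Let $d$ be its degree and $\gamma$ the genus of its normalization $C$. The {\em cusps} $P_j\in C$ are the points where $C\to\mathbb P(V)$ is not an immersion. Let $e_j\geqslant2$ be the multiplicities of the corresponding branches, and put
\[
\kappa=\sum_j(e_j-1),\qquad \rho=2d+2\gamma-2-\kappa.
\]
The curve is {\em nonspecial} if no nonzero holomorphic differential on $C$ vanishes on a plane section.

These numbers are constant near a generic $\bu$. Indeed, the degree is bounded, so on an open set of values of $\bu$ the functions $f,g$ satisfy polynomial equations with coefficients polynomial in $p$ and holomorphic in $\bu$. On a smaller open set their branch points and poles move holomorphically without colliding, and the coefficients of their Puiseux expansions are holomorphic in $\bu$. After one more shrinking the leading exponents are constant. The curves $C$ then form a holomorphic family in which the cusps move holomorphically and keep their multiplicities.

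For a divisor $D$ on $C$, let $\mathcal L(D)$ be the space of meromorphic functions $h$ with $\operatorname{div}h\geqslant-D$. Standard facts on curves are taken from \cite[Chapter~2]{gh}.

\begin{thm}\label{t2}
Let a determined $N$-component system admit a nondegenerate contact pair. Then the spectral curve is nonspecial, and
\begin{equation}\label{ineq}
d\geqslant\gamma+3+\kappa,\qquad N\geqslant\rho\geqslant4\gamma+4+\kappa.
\end{equation}
If (\ref{zcr}) is equivalent to the system, then also $N\leqslant3d+\gamma-1-\kappa$.
\end{thm}

\begin{proof}
Fix a generic $\bu$. Call a function on $C$ {\em flat} if at each $P_j$ it equals $\mathrm{const}+O(\tau^{e_j})$, where $\tau$ is a local parameter. A ratio of linear forms on $V$ is flat if its denominator does not vanish at the cusps.

Let $D$ be a plane section avoiding the cusps, and put $E=\sum e_jP_j$. Let $\Phi$ be the space of differentials $\varphi$ with $\operatorname{div}\varphi\geqslant D-E$ and zero residue at every $P_j$. Another choice of $D$ multiplies $\Phi$ by a flat function and does not change the divisors $\operatorname{div}\varphi-D+E$. The main point of the proof is that $\Phi=0$.

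\smallskip
{\em Step 1. Choice of coordinates.}
Let $S$ be the surface swept out by the tangent lines of $\Gamma$. A general point of $S$ lies on only one of them. Indeed, the tangent plane of $S$ along such a line is the osculating plane, and by biduality a general osculating plane osculates at one point only.

Choose $\bv_0$ with $\p_{\bv_0}\theta\not\equiv0$. For all but finitely many $Q\in C$, the tangent line and $\p_{\bv_0}\theta$ span a plane $\Pi_Q$, which does not depend on the parametrization. Let $Z\subset C$ be a finite set containing the exceptional $Q$, the cusps and the inflection points. If $\Phi\neq0$, fix $0\neq\varphi\in\Phi$ and add the support of $\operatorname{div}\varphi-D+E$ to $Z$. Take a line $\ell\subset\mathbb P(V)$ such that
\begin{itemize}
\item[(i)] $\ell$ misses $\Gamma$, the tangent lines at the points of $Z$, the points common to two tangent lines, and the intersections of $S$ with the osculating planes at the cusps;
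\item[(ii)] $\ell$ lies in no osculating plane, in no $\Pi_Q$, and not in the surface $\Delta=0$.
\end{itemize}
Each requirement excludes a family of lines of dimension at most three, so a general line will do.

Change the independent variables linearly so that $\ell=\langle\rd y,\rd t\rangle$, the plane $\xi_z=0$ is a general plane through $\ell$, and $[\rd t]$ is a general point of $\ell$. Let $D$ be the section by $\xi_z=0$. Then $p=\xi_x/\xi_z$ has $d$ simple poles, forming $D$, and $f,g\in\mathcal L(D)$. The function $p$ has ramification index $e_j$ at $P_j$. Its other critical points $R_i$ are simple, and they are the points whose tangent lines meet $\ell$. By the Riemann--Hurwitz formula there are $\rho$ of them. In particular $\deg S=\rho$.

\smallskip
{\em Step 2. Eigenvectors.}
As $\Delta(\rd t)\neq0$, the system can be written as $\bu_t=B\bu_y+B'\bu_x+B''\bu_z$. Putting $\bu_y=\bv$, $\bu_t=B\bv$ and $\bu_x=\bu_z=0$ in (\ref{zcr}) gives
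\begin{equation}\label{B}
\p_{\bv}g=\p_{B\bv}f.
\end{equation}
This holds on all of $C$ by analytic continuation.

Near $R_i$ write $p=\lambda_i(\bu)+\tau^2$. Then
\begin{equation}\label{pole}
\p_{\bv}f=-(\p_{\bv}\lambda_i)f_p+O(1),\qquad \p_{\bv}g=-(\p_{\bv}\lambda_i)g_p+O(1).
\end{equation}
The tangent line at $R_i$ meets $\ell$ at $f_\tau\rd y+g_\tau\rd t$, and $f_\tau(R_i)\neq0$ by the choice of $\rd t$. Comparing the poles in (\ref{B}), we find
\[
\p_{B\bv}\lambda_i=m_i\,\p_{\bv}\lambda_i,\qquad m_i=(g_\tau/f_\tau)(R_i).
\]
The $m_i$ are distinct by (i). Moreover $\p_{\bv_0}\lambda_i\neq0$, since otherwise $\Pi_{R_i}=\langle\theta,\rd y,\rd t\rangle$ would contain $\ell$. So the gradients of the $\lambda_i$ are left eigenvectors of $B$ with distinct eigenvalues, and $N\geqslant\rho$.

Near $P_j$ write $p=\mu_j(\bu)+\tau^{e_j}$. The functions $f,g$ are flat for all nearby $\bu$, so $f_p,g_p$ are regular at $P_j$ and
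\begin{equation}\label{cusp}
\p_{\bv}f=\mathrm{const}-(\p_{\bv}\mu_j)f_p+O(\tau^{e_j}),
\end{equation}
and likewise for $g$. Let $(f_*,g_*)\tau^{\sigma_j}$ be the first nonconstant term of $(f_p,g_p)$. The osculating plane at $P_j$ meets $\ell$ at $f_*\rd y+g_*\rd t$. Hence $f_*\neq0$, and $m_j'=g_*/f_*$ differs from all $m_i$ by (i). If $\sigma_j<e_j$, the coefficient of $\tau^{\sigma_j}$ in (\ref{B}) gives $\p_{B\bv}\mu_j=m_j'\,\p_{\bv}\mu_j$. If $\sigma_j\geqslant e_j$, then $\p_{\bv}f=\mathrm{const}+O(\tau^{e_j})$ for every $\bv$.

Finally, $\p_{\bv}f$ has at most simple poles on $D$ and is regular at all remaining points. Thus $\p_{\bv}f\in\mathcal L(D+R)$, where $R=\sum R_i$.

\smallskip
{\em Step 3. Vanishing of $\Phi$.}
A left eigenvector of $B$ annihilates the generalized eigenspaces of all other eigenvalues. So the generalized eigenspace of $m_1$ contains a vector $\bv$ with $\p_{\bv}\lambda_1\neq0$. For this vector $\p_{\bv}\lambda_i=0$ for $i\neq1$, and $\p_{\bv}\mu_j=0$ whenever $\sigma_j<e_j$. By (\ref{pole}) and (\ref{cusp}), the function $h=\p_{\bv}f$ is flat, lies in $\mathcal L(D+R_1)$, and has a pole at $R_1$.

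Suppose that $\Phi\neq0$, and let $\varphi$ be the differential fixed in Step~1. Then $h\varphi$ is regular on $D$ and has zero residues at the cusps. Its residue at $R_1$ is nonzero, because $R_1\notin Z$. It has no other poles, which contradicts the residue theorem. Hence $\Phi=0$, and in particular the curve is nonspecial.

\smallskip
{\em Step 4. Counting.}
Let $m$ be the number of cusps and $\delta$ the dimension of the space of differentials with divisor $\geqslant D-E$. By Riemann--Roch,
\[
\dim\mathcal L(D-E)=d-\kappa-m+1-\gamma+\delta.
\]
As $\Phi=0$, the vectors of residues of these differentials at the cusps span a $\delta$-dimensional subspace of $\mathbb C^m$. By the residue theorem, they annihilate the vector of values $(h(P_j))$ of any flat $h\in\mathcal L(D)$. A flat $h\in\mathcal L(D)$ with zero values lies in $\mathcal L(D-E)$. So the flat functions in $\mathcal L(D)$ form a space of dimension at most
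\[
\dim\mathcal L(D-E)+m-\delta=d+1-\gamma-\kappa.
\]
This space contains $1,p,f,g$. Hence $d\geqslant\gamma+3+\kappa$, which gives $\rho\geqslant4\gamma+4+\kappa$.

Now let (\ref{zcr}) be equivalent to the system. If $\p_{\bv}f=0$, then $\bu_t=\bv$, $\bu_x=\bu_y=\bu_z=0$ satisfies (\ref{zcr}), so $\bv=0$. Therefore
\[
N\leqslant\dim\mathcal L(D+R)=d+\rho+1-\gamma=3d+\gamma-1-\kappa.\qedhere
\]
\end{proof}

Since $\Delta$ vanishes on $S$, it is irreducible precisely when $N=\rho$. We can now state the main result. In its range $N>2d+2\gamma-2$, the determinant is necessarily reducible.

\begin{thm}\label{t3}
Let $\gamma\geqslant0$. An admissible nondegenerate pair with $N$ components and a spectral curve of degree $d$ and genus $\gamma$ exists if and only if
\begin{equation}\label{range}
d\geqslant\gamma+3,\qquad d+3\gamma+1\leqslant N\leqslant3d+\gamma-1.
\end{equation}
\end{thm}

\begin{proof}
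Necessity follows from Theorems~\ref{t1} and~\ref{t2}, because $\kappa\leqslant d-\gamma-3$ gives $\rho\geqslant d+3\gamma+1$.

Conversely, assume (\ref{range}) and put $n=d+1-\gamma\geqslant4$. The number $3d+\gamma-1-N$ lies between $0$ and $2n-4$. Write it as $\kappa+k$, where either $\kappa=0$ and $0\leqslant k\leqslant n$, or $1\leqslant\kappa\leqslant n-4$ and $k=n$. Put $e=\kappa+1$.

\smallskip
{\em Step 1. The initial curve.}
Take a curve $C$ of genus $\gamma$, a point $P\in C$ and a general line bundle $L$ of degree $d$. Then
\[
H^1(L(-nP))=0,\qquad H^1(L(-eP-2Q))=0\quad\mbox{for all }Q\in C.
\]
The first equality holds because $L(-nP)$ is general of degree $\gamma-1$. For the second, $d-e-2\geqslant\gamma$, and the special bundles of a given degree $\geqslant\gamma$ depend on at most $\gamma-2$ parameters. So the bundles $L$ that fail it depend on at most $\gamma-1$ parameters.

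It follows that $L(-eP)$ has no base points, has $n-e\geqslant3$ independent sections, and defines an immersion. Three general sections $s_1,s_2,s_3$ still define an immersion $C\to\mathbb P^2$. Regard them as sections of $L$, and add a section $s_0$ of $L$ with $s_0(P)\neq0$.

The map $(s_0:s_1:s_2:s_3)$ has nonplanar image and is an immersion away from $P$. Only $P$ is sent to $(1:0:0:0)$, and both $e$ and $e+1$ occur as vanishing orders of linear forms at $P$. The degree of the map onto its image divides $e$ and $e+1$, so the map is birational. Its image has degree $d$ and genus $\gamma$.

Choose general coordinates as in the proof of Theorem~\ref{t2}, with $P\in Z$ and without the conditions on $\Delta$ and $\Pi_Q$. We obtain functions $p,f^0,g^0$ on $C$. Here $p$ has simple poles $D$, has the form $p_0+\tau^e$ near $P$, and has $\rho=2d+2\gamma-2-\kappa$ further simple critical points $R_i$, at which the differential of $f^0$ is nonzero.

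\smallskip
{\em Step 2. The family.}
Move the critical values $\lambda_i=p(R_i)$ independently, by regluing a disc $p=\lambda_i+\tau_i^2$ around each $R_i$, and keep $p_0$ fixed. This gives a holomorphic family of covers of the $p$-sphere. As $k\leqslant n$, the divisor $D-kP$ is nonspecial on the initial curve, and hence on nearby ones. So the functions $f\in\mathcal L(D)$ with $f=f^0(\tau)+O(\tau^k)$ at $P$ form an affine bundle of rank $n-k$ over the space of the $\lambda_i$.

Let $\bu$ be local coordinates on its total space near $f^0$. Their number is $\rho+n-k=N$, and $f=f(p,\bu)$. Let $g(p,\bu)\in\mathcal L(D)$ be any holomorphic family that equals $g^0$ at the initial point and satisfies $g=g^0(\tau)+O(\tau^k)$ at $P$. Birationality and nonplanarity are open conditions, so all nearby spectral curves are nonplanar of degree $d$ and genus $\gamma$.

\smallskip
{\em Step 3. The system.}
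Up to sign, the coefficients of the derivatives of $\bu$ in (\ref{zcr}) have the form
\[
\p_{\bv}f,\quad \p_{\bv}g,\quad f_p\p_{\bv}g-g_p\p_{\bv}f,\quad (f-pf_p)\p_{\bv}g-(g-pg_p)\p_{\bv}f.
\]
All of them belong to $W=\mathcal L(D+R-kP)$, as we check at each kind of point.
\begin{itemize}
\item At $R_i$ the double poles cancel by (\ref{pole}).
\item On $D$ the functions $f_p$, $g_p$, $f-pf_p$ and $g-pg_p$ are regular, while $\p_{\bv}f$ and $\p_{\bv}g$ have at most simple poles.
\item At $P$ we have $\p_{\bv}f,\p_{\bv}g=O(\tau^k)$. The functions $f_p,g_p$ are regular there, because either $e=1$ or $k>e$.
\end{itemize}
By Riemann--Roch, $\dim W=d+\rho-k+1-\gamma=N$. If $\p_{\bv}f=0$, then all $\p_{\bv}\lambda_i$ vanish by (\ref{pole}). So $\bv$ is tangent to a fibre of the affine bundle, where $f$ itself is the coordinate, and $\bv=0$.

Thus $f_{u_1},\dots,f_{u_N}$ is a basis of $W$. Expanding (\ref{zcr}) in this basis gives an equivalent system of $N$ equations solved for $\bu_t$.
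\end{proof}

Steps 2 and 3 with $e=1$, $k=0$ apply to any nonplanar nonspecial curve without cusps. So a nonplanar curve without cusps is a spectral curve of a determined system if and only if it is nonspecial.

\begin{cor}\label{cor}
A determined $N$-component system admitting a nondegenerate pair (\ref{hj}) with spectral curve of genus $\gamma$ exists if and only if $N\geqslant4\gamma+4$. In particular, there is none for $N\leqslant3$. For $N\leqslant7$ the spectral curve is rational, and (\ref{clp}) becomes rational after a change of the spectral parameter.
\end{cor}

\begin{proof}
Use (\ref{ineq}), and Theorem~\ref{t3} with $d=N-3\gamma-1$. If $\gamma=0$, then $p,f,g$ are rational functions of a coordinate $q$ on $C$, and the substitution $p=p(q,\bu)$ makes the coefficients of (\ref{clp}) rational in $q$.
\end{proof}

Rationality for $N\leqslant7$ agrees with Schwarz's theorem that developable surfaces of degree at most seven are rational \cite{sch}. The general bound is not a property of all space curves: a canonical sextic of genus four has $\rho=18<20$.

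\section{Systems with seven and eight components}\label{s4}

The system of \cite{alg} is an evolutionary system for $(a,b,r,s,u,v,w)^{\mathrm T}$. By \cite[Theorem~1]{alg} it admits the contact pair with
\begin{equation}\label{old}
f=u+vp+wp^2+(r+sp)g,\qquad g=\sqrt{p^2+2ap+2b}.
\end{equation}

\begin{pro}\label{p1}
In the independent variables $X=x$, $y$, $z$, $T=t-x$, this system admits the rational contact pair
\begin{equation}\label{rat}
\psi_y=\psi_z\bigl(u+v\hat p+w\hat p^{\,2}+(r+s\hat p)(q-\hat p)\bigr),\qquad \psi_T=\psi_z(q-\hat p),
\end{equation}
where $q=\psi_X/\psi_z$ and $\hat p=(q^2-2b)/(2q+2a)$. In the original variables, (\ref{old}) is its only nondegenerate contact pair, up to the sign of the square root.
\end{pro}

\begin{proof}
We have $\p_X=\p_x+\p_t$ and $\p_T=\p_t$, so $q=p+g$. The relation $(q-p)^2=p^2+2ap+2b$ is linear in $p$ and gives $p=\hat p$. This proves (\ref{rat}).

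For generic $\bu$, the curve $C$ is the conic $g^2=p^2+2ap+2b$, and $f\sim(w\pm s)p^2$ at its two points at infinity. At those points $p/f$ is a local parameter, and elsewhere $p$ or $g$ serves as one. So $d=4$, $\kappa=0$ and $\rho=6$. Hence $\Delta$ is the product of the sextic equation of $S$ and a linear form. The tangent surface of any other spectral curve would be a different component of $\Delta=0$, of degree at least four by (\ref{ineq}). This is impossible.
\end{proof}

The conjecture of \cite{alg} therefore fails for both linear and nonlinear contact pairs once a linear change of independent variables is allowed. It holds for nondegenerate pairs if both the variables and the parameter $p=\psi_x/\psi_z$ are kept fixed.

By Corollary~\ref{cor}, a square root that no change of the spectral parameter removes needs at least eight components. To write down such a system, let $\bu=(a,b,\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2)^{\mathrm T}$ and put
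\begin{align*}
\alpha&=\alpha_2p^2+\alpha_1p+\alpha_0,\qquad \beta=\beta_2p^2+\beta_1p+\beta_0,\\
K_0&=\p_t-(p+a)\p_y-(2\alpha_2p+\alpha_1)\p_x+(\alpha_2p^2-\alpha_0)\p_z,\\
M_0&=p\p_t+b\p_y+(\alpha+2\beta_2p+\beta_1)\p_x+(\beta_1p+2\beta_0)\p_z,\\
K_1&=p\p_z-\p_x,\qquad M_1=(p+a)\p_x-2\p_y+b\p_z,\qquad J=K_1b+M_1a.
\end{align*}
The system consists of the coefficients of $1,p,p^2,p^3$ in the two equations
\begin{equation}\label{new}
\begin{aligned}
K_0b+M_0a+K_1\beta+M_1\alpha+(p^2+ap+b)J&=0,\\
K_0\beta+M_0\alpha+(p\alpha+\beta)J&=0.
\end{aligned}
\end{equation}

\begin{pro}\label{p2}
The eight-component system (\ref{new}) is determined and is the compatibility condition of the contact pair with
\begin{equation}\label{ell}
f=\tfrac12\Bigl(p^2+ap+b+\sqrt{(p^2+ap+b)^2+4(p\alpha+\beta)}\Bigr),\quad g=(p+a)f+\alpha.
\end{equation}
After no linear change of independent variables does it admit a nondegenerate pair (\ref{hj}) with rational $F,G$. Nor does any change of the spectral parameter make one of its nondegenerate pairs (\ref{clp}) rational.
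\end{pro}

\begin{proof}
The cone $\Sigma_{\bu}$ is given by $H_1=H_2=0$, where
\begin{align*}
H_1&=\xi_z\xi_t-\xi_x\xi_y-a\xi_z\xi_y-\alpha_2\xi_x^2-\alpha_1\xi_x\xi_z-\alpha_0\xi_z^2,\\
H_2&=\xi_x\xi_t-\xi_y^2+b\xi_z\xi_y+\beta_2\xi_x^2+\beta_1\xi_x\xi_z+\beta_0\xi_z^2.
\end{align*}
Compatibility means that the Poisson bracket of $H_1$ and $H_2$ vanishes on $\Sigma_{\bu}$. At $\xi=\theta$ the vector fields $\sum_i(\p H_1/\p\xi_i)\p_i$ and $\sum_i(\p H_2/\p\xi_i)\p_i$ are $K=K_0+fK_1$ and $M=M_0+fM_1$. So the bracket equals
\[
f(Kb+Ma)+K\beta+M\alpha.
\]
Substituting $f^2=(p^2+ap+b)f+p\alpha+\beta$ and collecting the coefficients of $f$ and $1$ gives the two equations (\ref{new}). The first is cubic in $p$, with leading coefficient $a_x+b_z+(\alpha_2)_x+(\beta_2)_z$. The second is quartic, and its leading coefficient is $\alpha_2$ times the same expression. So the eight listed equations are equivalent to compatibility.

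To see that $\Delta\not\equiv0$, take $\xi=\rd t+\rd z$ at the point where $\beta_0=1$ and the other components vanish. Denote the components of $\bv$ by dots. The equation $A(\xi)\bv=0$ reads
\[
(1+p^3)\dot b+(p+2)\dot a+p\dot\beta=0,\qquad \dot\beta+(p+2)\dot\alpha+p\dot b=0.
\]
The first equation gives $\dot a=-\dot b/2$ and $\dot\beta=(1/2-p^2)\dot b$. The second, at $p=-2$, then gives $11\dot b/2=0$. Hence $\bv=0$.

At the same point the radicand in (\ref{ell}) is $p^4+4$, so $\gamma=1$ for generic $\bu$. The functions $1,p,f,g$ are independent because $f$ is irrational. By (\ref{ineq}), $\rho=N=8$, so the surface $\Delta=0$ is exactly $S$. Every nondegenerate pair of the system therefore has the same spectral curve of genus one. Rational $F,G$ would parametrize this curve rationally. The coefficients of $\p_x$ and $\p_z$ in (\ref{clp}) determine the tangent line, and hence the point of $C$, so a rational form of (\ref{clp}) would do the same. Both are impossible by L\"uroth's theorem.
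\end{proof}

\section{Conclusions}

For determined dispersionless systems in 3+1 dimensions, nondegenerate Hamilton--Jacobi Lax pairs are contact and algebraic, and (\ref{range}) lists all possible values of $(N,d,\gamma)$ for admissible ones. The two problems of \cite{rev} thus have negative answers for nondegenerate analytic pairs: the Lax functions cannot be transcendental, and at least four components are needed. Degenerate pairs such as the one leading to (\ref{deg}) escape both restrictions, but they contain a linear equation for $\psi$. The example of \cite{alg} is rational in suitable coordinates, and (\ref{new}) has the least number of components among systems with a nonrational spectral curve.

We have not classified the admissible pairs up to equivalence. For $k<n$ the construction in Theorem~\ref{t3} contains $n-k$ arbitrary functions of $\bu$, and it would be interesting to know whether the resulting systems with equal $d$ and $\gamma$ are related by B\"acklund transformations.

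\end{document}
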